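\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{The critical order of the homogeneous algebra property\\ on amenable Lie groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

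\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be a sublaplacian on a connected amenable Lie group of exponential growth. We find the critical smoothness for the Leibniz rule in the homogeneous Besov spaces $\dot B^{p,q}_\alpha$, $1\le p,q\le\infty$, and in the homogeneous Sobolev spaces, $1<p<\infty$. It is either $2$ or $2+\min(\frac12,\frac1p)$, and a condition on a finite-dimensional space of harmonic functions decides between the two values. The main tool is a large-scale Taylor formula for the heat semigroup, valid in every isometric representation on a uniformly convex Banach space.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Throughout, $A\lesssim B$ stands for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Constants may depend on the group, the vector fields and the exponents, but not on functions, times or radii. The norm of a measure is its total variation.

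\subsection{Introduction}

A seminorm has the \emph{algebra property} if it satisfies the Leibniz rule
\begin{equation}\label{AP}
\|fg\|\lesssim \|f\|\,\|g\|_\infty+\|f\|_\infty\|g\|.
\end{equation}
In $\R^d$, all Besov and Sobolev norms of positive order have this property, homogeneous or not. This fact underlies much of the theory of semilinear equations.

On Lie groups the inhomogeneous question is settled for every order $\alpha>0$. Coulhon, Russ and Tardivel-Nachef \cite{CRTN} treated Sobolev spaces on unimodular groups, and Feneuil \cite{Fe} treated Besov spaces for all $1\le p,q\le\infty$. Unimodularity was removed in \cite{BPTV,BPV}, and more general operators are considered in \cite{Calzi}. These results are insensitive to volume growth, because they involve the heat kernel only for times $t\le1$.

Homogeneous norms involve all times. For them, \eqref{AP} is known for restricted orders on groups of polynomial growth and on doubling spaces \cite{CRTN,GS,BBR,BCF}, and for all orders on nilpotent groups (see Bruno \cite{Br}). Feneuil left the homogeneous case on groups of exponential growth open, and expected his methods to extend to it \cite[Section 1.1]{Fe}.

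On a non-amenable group the semigroup decays exponentially in $L^p$, $1<p<\infty$. Homogeneous and inhomogeneous norms are then equivalent on $L^p$, and nothing new occurs. The essential case is that of amenable groups of exponential growth, such as $\mathrm{Sol}$, the $ax+b$ group, or any solvable group of exponential growth. They have neither doubling nor a spectral gap.

We determine the critical order for all these groups and all their sublaplacians. The algebra property always holds for $\alpha<2$. Contrary to the above expectation, it always fails for $\alpha>5/2$.

\subsection{Lie group structure}

From now on, $G$ is a connected amenable Lie group of exponential growth, with Lie algebra $\fg$ and identity $e$. It need not be unimodular, and $L^p$ refers to a right Haar measure. We fix a finite family $\X=(X_i)$ of left-invariant vector fields that generates $\fg$, and put
$$\Delta=-\sum X_i^2,\qquad H_t=e^{-t\Delta},\qquad \X f=(X_if)_i,\qquad X_I=X_{i_1}\cdots X_{i_n}\ \text{ for } I=(i_1,\dots,i_n).$$
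The Carnot--Carath\'eodory distance from $e$ to $x$ is $|x|$, and $B(r)=\{|x|\le r\}$.

If $\pi$ is an isometric representation of $G$ and $\nu$ a finite measure, we write $\pi(\nu)=\int\pi(y)\,d\nu(y)$ and $\nabla_y=\pi(y)-1$. By default $\pi(y)f(x)=f(xy)$. Then $H_t=\pi(\mu_t)$ for a convolution semigroup of symmetric probability measures $\mu_t$, and this formula defines $H_t$ in every representation.

A Lie algebra is of \emph{type R} if every operator $\ad Y$ has purely imaginary spectrum. This characterizes polynomial growth \cite{Gu}. Let $\fe\ne0$ be the smallest ideal such that $\fg/\fe$ is of type R. The closure $E$ of the corresponding subgroup is the \emph{exponential radical} of $G$, and $Q=G/E$ is the largest quotient of polynomial growth. We equip $Q$ with the image of $\X$, and mark objects on $Q$ with a bar.

\begin{defi}
Let $\cH$ be the space of real harmonic functions on $Q$ that grow at most linearly, regarded also as functions on $G$. We say that \textbf{(H)} holds if $|\X\phi|$ is constant for every $\phi\in\cH$. For $1\le p\le\infty$ we set
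$$\kappa_p=\begin{cases}2+\min\left(\frac12,\frac1p\right)&\text{if (H) holds,}\\ 2&\text{otherwise.}\end{cases}$$
\end{defi}

\begin{rmq}
If $Q$ is nilpotent, $\cH$ is spanned by the constants and the homomorphisms to $\R$ \cite{Al}, so (H) holds for every $\X$. This covers the solvable groups with real roots, in particular $\mathrm{Sol}$, the $ax+b$ groups and the Iwasawa $NA$ groups.

In general (H) depends on $\X$. Take the product of $\mathrm{Sol}$ with the motion group $\R^2\rtimes\T$, and use the fields $\partial_\zeta$ and $\cos\zeta\,\partial_1+\sin\zeta\,\partial_2$ on the second factor. Then $x_1\in\cH$ and $|\X x_1|=|\cos\zeta|$, so (H) fails. If we add the field $-\sin\zeta\,\partial_1+\cos\zeta\,\partial_2$, then $\bar\Delta$ is a flat Laplacian on $\R^3\times\T$ and (H) holds.
\end{rmq}

\subsection{Definition of homogeneous spaces}

Only bounded functions occur in \eqref{AP}, so no space of distributions is needed.

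\begin{defi}
Let $\alpha>0$ and $p,q\in[1,\infty]$, and let $m$ be the least integer larger than $\alpha/2$. For $f\in L^\infty$ we set
$$\|f\|_{\dot B^{p,q}_\alpha}=\left(\int_0^\infty\left(t^{-\alpha/2}\|(t\Delta)^mH_tf\|_p\right)^q\frac{dt}t\right)^{1/q}\in[0,\infty],$$
with a supremum if $q=\infty$. For $1<p<\infty$, $L^p_\alpha$ is the domain of $\Delta^{\alpha/2}$ in $L^p$.
\end{defi}

\subsection{Statement of the results}

\begin{theo}\label{main}
Let $G$ be a connected amenable Lie group of exponential growth, and let $p,q\in[1,\infty]$.
\begin{enumerate}
\item[(i)] If $0<\alpha<\kappa_p$, then for all $f,g\in L^\infty$,
\begin{equation}\label{AB}
\|fg\|_{\dot B^{p,q}_\alpha}\lesssim\|f\|_{\dot B^{p,q}_\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{\dot B^{p,q}_\alpha}.
\end{equation}
If moreover $1<p<\infty$, then for all $f,g\in L^p_\alpha\cap L^\infty$,
\begin{equation}\label{AS}
\|\Delta^{\alpha/2}(fg)\|_p\lesssim\|\Delta^{\alpha/2}f\|_p\|g\|_\infty+\|f\|_\infty\|\Delta^{\alpha/2}g\|_p.
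\end{equation}
\item[(ii)] If $\alpha>\kappa_p$, then \eqref{AB} is false, and so is \eqref{AS} when $1<p<\infty$.
\end{enumerate}
\end{theo}

\begin{rmq}
We do not decide the borderline case $\alpha=\kappa_p$. Part (ii) concerns the inequalities, not the weaker question of whether products of functions with finite seminorm have finite seminorm.
\end{rmq}

Above order $2$, the proof depends on a regularity theorem. A Banach space is \emph{$\beta$-uniformly convex}, $2\le\beta<\infty$, if for some $c>0$,
\begin{equation}\label{UC}
\left\|\tfrac{u+v}2\right\|^\beta+c\|u-v\|^\beta\le\tfrac12\left(\|u\|^\beta+\|v\|^\beta\right)\qquad\text{for all }u,v.
\end{equation}
For $1<p<\infty$, $L^p$ has this property with $\beta=\max(p,2)$.

\begin{theo}\label{reg}
Let $\pi$ be a strongly continuous isometric representation of $G$ on a $\beta$-uniformly convex space $\cB$, and let $1<\gamma<1+1/\beta$. If $\nu$ is a finite measure with $\int\phi\,d\nu=0$ for all $\phi\in\cH$, then
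$$\|\pi(\nu)H_t\|_{\cB\to\cB}\lesssim t^{-\gamma/2}\int_G(1+|y|)^\gamma\,d|\nu|(y)\qquad(t\ge1).$$
The constant depends on $\cB$ only through \eqref{UC}.
\end{theo}

Thus $y\mapsto\pi(y)H_tf$ behaves like an element of $\cH$ up to an error of order $\gamma$. Condition (H) is not assumed here. The theorem is a quantitative counterpart of the results on reduced cohomology of solvable Lie groups due to Delorme \cite{De} and, for Banach spaces, to Cornulier and Tessera \cite{CT}. The bound $1+1/\beta$ cannot be raised (Remark \ref{sharp}).

We also need an estimate that holds without convexity. For particular solvable groups, stronger gradient bounds are proved in \cite{HS,MOV}.

\begin{prop}\label{holder}
For $0<\theta<1$, $y\in G$, $s,t>0$ and $1\le p\le\infty$,
$$\|\delta_y*\mu_t-\mu_t\|\lesssim(|y|/\sqrt t)^\theta,\qquad\|\mu_{t+s}-\mu_t\|\lesssim s/t,\qquad\|t\Delta H_t\|_{p\to p}\lesssim1.$$
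\end{prop}

\begin{cor}\label{diff}
Let $0<\alpha<1$, $p,q\in[1,\infty]$ and $f\in L^\infty$. Then $\|f\|_{\dot B^{p,q}_\alpha}$ is comparable to the norm of $r^{-\alpha}\sup_{|y|\le r}\|\nabla_yf\|_p$ in $L^q((0,\infty),dr/r)$.
\end{cor}

Here is where the exponents come from. By time $t$, the diffusion has forgotten a small displacement along $E$, except on an event of probability about $t^{-1/2}$. Uniform convexity gives a second bound, $t^{-1}$, for the $\beta$-th moment of the effect of that displacement. H\"older's inequality combines the two into $t^{-(1+1/\beta)/2}$. In the opposite direction, an oscillation along $E$ acts at large scales as an absorbing wall. One wall gives the bound $2+1/p$, familiar from the Dirichlet Laplacian on a half-space \cite{Iw}. Many independent walls give the bound $5/2$.

\section{Estimates of the heat semigroup}

\subsection{Preliminaries}

We use the following known facts.

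\medskip\noindent\textbf{Small times} (\cite{VSCC}, \cite[Lemma 3.1]{BPV}). One has $X_IH_t=\pi(\mu_{I,t})$, where for each $c>0$,
\begin{equation}\label{local}
\int e^{c|y|/\sqrt t}\,d|\mu_{I,t}|(y)\lesssim t^{-|I|/2}\qquad(0<t\le2).
\end{equation}
The density of $\mu_1$ is at least $ce^{-C|y|^2}$ for some $c,C>0$.

\medskip\noindent\textbf{The exponential radical.} Let $\mathfrak r$ be the solvable radical of $\fg$. By amenability $\fg/\mathfrak r$ is compact, so $\fe$ lies in the nilpotent ideal $[\fg,\mathfrak r]$. On an irreducible finite-dimensional real $G$-module this ideal acts trivially, and $G$ acts by similarities for some Euclidean norm. We write their ratio as $e^{\chi(g)}$, where $\chi:G\to\R$ is a homomorphism.

If $|\cdot|_E$ is a word length on $E$, then by \cite[Section 6]{Co},
\begin{equation}\label{dist}
1+|z|\simeq\log(2+|z|_E)\qquad(z\in E).
\end{equation}
The maximal torus $T$ of $E$ is central in $G$. The group $E/T$ is simply connected and nilpotent, so its connected Lie subgroups are closed, and $\fe$ maps onto its Lie algebra. Fix a Euclidean norm on $\fe$. It follows from \eqref{dist} that $|\exp V|\lesssim\log(2+|V|)$ for $V\in\fe$, and that every $z\in E$ has the form
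\begin{equation}\label{param}
z=z_0\exp V,\qquad z_0\in T,\quad V\in\fe,\quad |V|\le e^{C_0(1+|z|)}.
\end{equation}

\medskip\noindent\textbf{Polynomial growth.} On $Q$ the heat kernel satisfies Gaussian bounds for all times \cite{VSCC}, and $\dim\cH<\infty$ \cite{Al}. Let $\rho\ge1$, and let $u$ be a real solution of the heat equation in $(-\rho^2,\rho^2)\times\bar B(\rho)$ with $|u|\le1$. Then:
\begin{enumerate}
\item[(Q1)] $|\X u(0,\cdot)|\lesssim1/\rho$ on $\bar B(\rho/2)$;
\item[(Q2)] for $1\le r\le\rho$ there is $\phi\in\cH$ with $|u(0,\cdot)-\phi|\lesssim(r/\rho)^2$ on $\bar B(r)$.
\end{enumerate}
These are the gradient estimate \cite{SC,Al} and the first-order case of Alexopoulos' Taylor formula for heat functions \cite{Al}.

By (Q1), elements of $\cH$ have bounded gradient. Since $\dim\cH<\infty$, there is $r_0\ge1$ such that $\|\X\phi\|_\infty\lesssim\sup_{B(r_0/2)}|\X\phi|$ on $\cH$. Using (Q1) again, we get
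\begin{equation}\label{Hgrowth}
|\phi(y)|\lesssim(1+|y|/r)\sup_{B(r)}|\phi|\qquad(\phi\in\cH,\ r\ge r_0,\ y\in G).
\end{equation}

\medskip\noindent\textbf{Anti-concentration} \cite{CW}. If $P\neq0$ is a real polynomial of bounded degree in independent standard Gaussian variables, then
\begin{equation}\label{CWineq}
\PP(|P|\le\eta\|P\|_2)\le C\eta^c\qquad(\eta>0),
\end{equation}
where $c,C>0$ depend only on the bound for the degree.

\medskip
Let $(Z_t)$ be the diffusion generated by $-\Delta$ and started at $e$. Thus $Z_n=s_1\cdots s_n$, where the $s_k$ are independent with law $\mu_1$. Fix a Borel section $\varsigma:Q\to G$ with $\varsigma(\bar e)=e$ and $|\varsigma(\bar x)|\le|\bar x|+1$. The next lemma is a familiar use of distortion (compare \cite{Th}).

\begin{lem}\label{moments}
For $M\ge1$ and $n\geq1$, $\EE\max_{k\le n}|Z_k|^M\lesssim n^{M/2}$. Moreover $\int|y|^Md\mu_t\lesssim t^{M/2}$ for all $t>0$.
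\end{lem}

\begin{proof}
Let $S=1+\max_{k\le n}(|\bar Z_k|+|s_k|)$. The Gaussian bounds on $Q$, the L\'evy--Ottaviani inequality and \eqref{local} give $\EE S^M\lesssim n^{M/2}$. Put $y_k=\varsigma(\bar Z_k)$ and $z_k=y_{k-1}s_ky_k^{-1}\in E$, so that $Z_k=z_1\cdots z_ky_k$. By \eqref{dist}, $|z_1\cdots z_k|_E\le ne^{CS}$, and hence $|Z_k|\lesssim S+\log n$. Non-integer times are handled by \eqref{local}.
\end{proof}

We use these moment bounds below without further mention.

\subsection{Growth of the adjoint action}

In this subsection and the next, $\Ad$ is restricted to $\fe$. Put $A_k=\Ad Z_k$ and $K_n=\sum_{k=0}^nA_kA_k^T$.

\begin{lem}\label{onevector}
There are $c,C>0$ such that, for all $r\ge1$ and all unit vectors $\ell\in\fe$,
$$\PP\Big(\max_{1\le k\le Cr^2}|A_k^T\ell|\ge e^r\Big)\ge c.$$
\end{lem}

\begin{proof}
Let $\cA$ be the algebra spanned by $\Ad G$. Let $\fe=V_0\supset\dots\supset V_h=0$ be a composition series, $e^{\chi_j}$ the ratio on $V_{j-1}/V_j$, and $J=\{j:\chi_j\ne0\}$. Choose $g_0$ with $\chi_j(g_0)\ne0$ for all $j\in J$. Let $P\in\cA$ be the spectral projection of $\Ad g_0$ for the eigenvalues of modulus different from $1$. It acts as $1$ on the factors indexed by $J$, and as $0$ on the others.

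The span of $\cA P\fe$ is an ideal, and the quotient of $\fg$ by it is of type R. Hence it equals $\fe$. By compactness of the unit sphere, for each $\ell$ there is $a\in\cA$ with $\|a\|\le C$ and $|(aP)^T\ell|\ge1$.

Let $m\ge1$ be an integer, and let $Y_j$, $j\in J$, be independent with law $\mu_m$. Each $\chi_j(Y_j)$ is a centered Gaussian with variance a positive multiple of $m$. So, with probability bounded below, $\chi_j(Y_j)\ge\sqrt m$ for all $j\in J$. On this event choose $a_j\in\cA$, with $\|a_j\|\lesssim e^{-\sqrt m}$, that inverts $\Ad Y_j$ on $V_{j-1}/V_j$. Put $b_j=P-a_j\Ad Y_j$ for $j\in J$, and $b_j=P$ otherwise.

Since $b_jV_{j-1}\subset V_j$, we have $ab_h\cdots b_1=0$. Expanding this product writes $aP$ as a sum of at most $2^h$ terms
$$c_0\Ad(Y_{j_1})c_1\cdots\Ad(Y_{j_l})c_l,\qquad j_1>\dots>j_l,\quad c_i\in\cA,\quad\prod\|c_i\|\lesssim e^{-\sqrt m}.$$
Take further independent variables $y_{i,u}$ of law $\mu_1$, for $0\le i\le h$ and $1\le u\le\dim\cA$. As $\mu_1$ has full support, with positive probability each family $(\Ad y_{i,u})_u$ is a basis of $\cA$ whose dual basis is bounded by a fixed constant. Expand $c_i$ in the $i$-th basis.

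We find that, with probability bounded below, one of boundedly many words $w=y_{0,u_0}Y_{j_1}y_{1,u_1}\cdots Y_{j_l}y_{l,u_l}$ satisfies $|(\Ad w)^T\ell|\ge ce^{\sqrt m}$. Hence some fixed word does so with probability bounded below. Its law is $\mu_k$ for some $1\le k\le(h+1)(m+1)$. It remains to choose $m\simeq r^2$ with $ce^{\sqrt m}\ge e^r$.
\end{proof}

To control all directions at once, we use $\log\det K_n$ in the way entropy is used for random walks \cite{KV}.

\begin{lem}\label{allvectors}
For $r,n\ge1$, one has $\PP(\lambda_{\min}(K_n)\le e^r)\lesssim r/\sqrt n$.
\end{lem}

\begin{proof}
Call this probability $p_n$; it is non-increasing in $n$. Let $F(n)=\EE\log\det K_n$. Then $F(0)=0$, and $F(n)\lesssim\sqrt n$ by Lemma \ref{moments}. Let $m=\lceil Cr^2\rceil$, with $C$ from Lemma \ref{onevector}, and write
$$A_m^{-1}K_{m+n}A_m^{-T}=K'+K'',$$
where $K'$ collects the indices $k\ge m$ and $K''$ the indices $k<m$. These matrices are independent, and $K'$ has the law of $K_n$. By symmetry of $\mu_1$, $K''$ has the law of $\sum_{k=1}^mA_kA_k^T$, and $\EE\log|\det A_m|=0$.

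Let $\ell$ be a unit eigenvector for $\lambda_{\min}(K')$, chosen measurably in $K'$. Lemma \ref{onevector}, applied conditionally on $K'$, gives
$$F(m+n)-F(n)=\EE\log\frac{\det(K'+K'')}{\det K'}\ge\EE\log\left(1+\frac{\langle K''\ell,\ell\rangle}{\langle K'\ell,\ell\rangle}\right)\ge c\,r\,p_n.$$
Sum this inequality with $n$ replaced by $0,m,\dots,Jm$, where $J=\lfloor n/m\rfloor$. We get $(J+1)rp_n\lesssim\sqrt{(J+1)m}$, and so $p_n\lesssim(J+1)^{-1/2}\lesssim r/\sqrt n$.
\end{proof}

\subsection{Smoothing along the exponential radical}

Let $\mathsf g$ be the law of $\exp\xi$, where $\xi$ is a standard Gaussian vector in $\fe$. Let $\mathsf m$ be a symmetric probability measure on $B(1)$ with bounded density. Since $|\exp\xi|\lesssim\log(2+|\xi|)$, the lower bound for $\mu_1$ gives $\mu_1\ge\epsilon_0\,\mathsf m*\mathsf g*\mathsf m$ for some $\epsilon_0\in(0,1)$. We may therefore realize the steps as
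$$s_k=g_k\exp(\epsilon_k\xi_k)g_k'.$$
Here the $\xi_k$ are independent standard Gaussian vectors. The triples $\omega_k=(\epsilon_k,g_k,g_k')$ are independent, identically distributed, and independent of $\xi$. With probability $\epsilon_0$ we have $\epsilon_k=1$, and $g_k,g_k'$ are independent of law $\mathsf m$. Otherwise $\epsilon_k=0$, $g'_k=e$, and $g_k$ follows the remaining part of $\mu_1$, which is symmetric.

Let $\mu_n^\omega$ be the law of $Z_n$ given $\omega$. It is a convolution of $n$ independent, identically distributed random measures, and $\EE\mu_n^\omega=\mu_n$. It has the same distribution as its image under $x\mapsto x^{-1}$.

\begin{prop}\label{smooth}
Let $M,r\ge1$ and $1\le n\le r^M$. Let $z=\exp V$, where $V\in\fe$ and $|V|\le e^r$. Then
$$\PP\left(\|\delta_z*\mu_n^\omega-\mu_n^\omega\|>r^{-M}\right)\le C_M\,r/\sqrt n.$$
The same holds with $\mu_n^\omega*\delta_z$ in place of $\delta_z*\mu_n^\omega$.
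\end{prop}

\begin{proof}
The last assertion follows from the first by inversion. We may assume that $r$ is large and $n\ge r^2$. We combine Gaussian integration by parts with \eqref{CWineq}, as in \cite{NP}.

\medskip\noindent\textbf{1. The covariance matrix.} The differential of $\xi\mapsto Z_n$, transported to $e$ by right translation, is the map $W=(W_1,\dots,W_n):\fe^n\to\fe$ given by
$$W_k=\epsilon_k\Ad(Z_{k-1}g_k)\,\frac{e^{\ad\xi_k}-1}{\ad\xi_k}.$$
Because $\fe$ is a nilpotent ideal, for fixed $\omega$ this is a polynomial in $\xi$ of degree less than $\dim\fe$. The last factor has a polynomial inverse. Put $\Gamma=WW^T$.

Outside an event of probability $O(ne^{-cr^{1/3}})$, all $|s_k|$ and $|\xi_k|$ are at most $r^{1/3}$, and any $\lceil r^{1/3}\rceil$ consecutive indices include one with $\epsilon_k=1$. In that case each $j\in[0,n]$ is within $O(r^{1/3})$ of such an index $k$. Then $|Z_{k-1}^{-1}Z_j|\lesssim r^{2/3}$, so $A_jA_j^T\le e^{Cr^{2/3}}W_kW_k^T$. Summing over $j$ gives $K_n\le e^r\Gamma$.

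Lemma \ref{allvectors}, with $5r$ in place of $r$, now yields $\PP(\lambda_{\min}(\Gamma)<e^{4r})\lesssim r/\sqrt n$. By Markov's inequality, for $\omega$ outside a set of probability $O(r/\sqrt n)$,
\begin{equation}\label{goodomega}
\PP\left(\lambda_{\min}(\Gamma)\ge e^{4r}\mid\omega\right)\ge\tfrac12.
\end{equation}

\noindent\textbf{2. Integration by parts.} Fix such an $\omega$. Expectations and $L^2$ norms now refer to $\xi$. Define polynomials of bounded degree by
$$P=\frac{\det\Gamma}{\|\det\Gamma\|_2}\ge0,\qquad U=\frac{W^T\operatorname{adj}(\Gamma)V}{\|\det\Gamma\|_2}.$$
Then $WU=PV$, and $|U|^2=P^2\langle\Gamma^{-1}V,V\rangle$ where $\Gamma$ is invertible. Since $P\le2$ with probability at least $3/4$, \eqref{goodomega} shows that $|U|\le2e^{-r}$ with probability at least $1/4$. Applying \eqref{CWineq} to $|U|^2$ gives $\|U\|_2\lesssim e^{-r}$.

Let $\eta=e^{-r/3}$, and let $\nu$ be the image under $Z_n$ of the Gaussian measure weighted by $P/(P+\eta)$. By \eqref{CWineq},
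$$\|\mu_n^\omega-\nu\|\le\sqrt\eta+\PP(P\le\sqrt\eta)\lesssim e^{-cr}.$$
Let $\tilde V$ be the right-invariant field generated by $V$. For $\varphi\in C_c^\infty(G)$,
$$\int\tilde V\varphi\,d\nu=\EE\left[\frac{U\cdot\nabla_\xi\,\varphi(Z_n)}{P+\eta}\right]=\EE\left[\varphi(Z_n)\left(\frac{\xi\cdot U-\operatorname{div}U}{P+\eta}+\frac{U\cdot\nabla_\xi P}{(P+\eta)^2}\right)\right].$$
Each partial derivative is bounded in Gaussian $L^2$ on polynomials of bounded degree. So the right side is $O(n\eta^{-2}e^{-r}\|\varphi\|_\infty)$. Integrating along the flow of $\tilde V$ gives $\|\delta_z*\nu-\nu\|\lesssim ne^{-r/3}$. Hence $\|\delta_z*\mu_n^\omega-\mu_n^\omega\|\le Cne^{-cr}$, which is at most $r^{-M}$ for large $r$.
\end{proof}

\begin{lem}\label{Eweak}
For $0<\theta<1$, $t\ge1$ and $z\in E$, one has $\|\delta_z*\mu_t-\mu_t\|\lesssim((1+|z|)/\sqrt t)^\theta$. For $z\in T$, the left side is $O(e^{-ct})$.
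\end{lem}

\begin{proof}
The measure $\mu_1$ dominates a nonzero $T$-invariant measure, and $T$ is central. So $\mu_t$ is $T$-invariant up to a part of mass $O(e^{-ct})$. For general $z$, use \eqref{param} and put
\begin{equation}\label{choicer}
r=C_0(1+|z|)+t^{1/M}.
\end{equation}
Proposition \ref{smooth} with $n=\lfloor t\rfloor$, averaged over $\omega$, gives the bound $C\min(1,r/\sqrt t)$. Now take $M$ large.
\end{proof}

\subsection{Passing to the quotient -- Proposition \ref{holder}}

The next lemma turns regularity along $E$ into regularity in all directions. The summation over scales is that of two-microlocal analysis \cite{Ja}.

\begin{lem}\label{transfer}
Let $\gamma\in(0,2)\setminus\{1\}$ and $t=R^2\ge4$. Let $w_s=H_sw_0$, where $w_0$ is real and continuous and $|w_0|\le1$. Suppose that
$$|w_s(xz)-w_s(x)|\lesssim((1+|z|)/R)^\gamma\qquad(x\in G,\ z\in E,\ t/2\le s\le t).$$
Then there is $\phi\in\cH$, constant if $\gamma<1$, such that $|w_t(y)-\phi(y)|\lesssim((1+|y|)/R)^\gamma$ for all $y\in G$.
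\end{lem}

\begin{proof}
Put $\bar w_s=w_s\circ\varsigma$. For $s\in[t/2,t]$ the hypothesis gives $|w_s(x)-\bar w_s(\bar x)|\lesssim((1+|x|)/R)^\gamma$. Applying $H_\tau$, we get
\begin{equation}\label{compare}
|w_{s+\tau}(x)-\bar H_\tau\bar w_s(\bar x)|\lesssim((\sqrt\tau+|x|)/R)^\gamma\qquad(\tau\ge1).
\end{equation}
Let $J$ be the integer with $t/4<2^J\le t/2$. Set $e_J=\bar w_{t-2^J}$, and $e_j=\bar w_{t-2^j}-\bar H_{2^j}\bar w_{t-2^{j+1}}$ for $0\le j<J$. With $\rho_j=2^{j/2}$, we have
$$\bar H_{2^i}\bar w_{t-2^i}=\sum_{j=i}^J\bar H_{2^j}e_j,\qquad|e_j(\bar x)|\lesssim((\rho_j+|\bar x|)/R)^\gamma.$$
In particular $|\bar H_se_j|\lesssim(\rho_j/R)^\gamma$ on $\bar B(\rho_j)$ for $0<s<2\rho_j^2$.

Let $1\le r\le R/2$, and let $i$ be the least index with $\rho_i\ge r$. Put $k=1$ if $\gamma<1$, and $k=2$ if $\gamma>1$. By (Q1) or (Q2), for $j\ge i$ the function $\bar H_{2^j}e_j$ is, on $\bar B(r)$, within $C(\rho_j/R)^\gamma(r/\rho_j)^k$ of an element of $\cH$, constant if $k=1$. Sum over $j\ge i$ and use \eqref{compare} with $\tau=2^i$. Since $\gamma<k$, we obtain $\phi_r\in\cH$, constant if $\gamma<1$, with
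$$|w_t-\phi_r|\lesssim(r/R)^\gamma\quad\text{on }B(r).$$
For $r>R/2$ this holds with $\phi_r=0$.

Finally take $\phi=\phi_{r_0}$, and sum the differences $\phi_{2r}(y)-\phi_r(y)$ over $r=2^jr_0\le|y|$, $j\geq 0$. If $\gamma<1$, each is $O((r/R)^\gamma)$. If $\gamma>1$, each is $O((r/R)^\gamma|y|/r)$ by \eqref{Hgrowth}. In both cases the sum is $O((|y|/R)^\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Lemmas \ref{Eweak} and \ref{transfer}, with $w_0$ arbitrary, give $\|\delta_y*\mu_t-\mu_t\|\lesssim((1+|y|)/\sqrt t)^\theta$ for $t\ge1$. For $t\ge2$ this implies
$$\|X_iH_tf\|_\infty=\left\|\int\nabla_yH_{t-1}f\,d\mu_{(i),1}(y)\right\|_\infty\lesssim t^{-\theta/2}\|f\|_\infty,$$
which settles the case $|y|\le1$. For $t\le2$, use \eqref{local}. This proves the first estimate.

Taking $\theta=3/4$ and integrating against $\mu_s$, we get $\|(\delta_e-\mu_s)*\mu_t\|\lesssim(s/t)^{3/8}$. By the spectral theorem,
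$$\Delta H_{3t}=c\int_0^\infty[(1-H_s)H_t]^3\,\frac{ds}{s^2}.$$
So $\Delta H_{3t}$ is given by a measure of norm at most $C\int_0^\infty\min(1,s/t)^{9/8}s^{-2}ds\lesssim1/t$. The other two estimates follow.
\end{proof}

\section{Proof of Theorem \ref{reg}}

We improve Lemma \ref{Eweak} by telescoping powers of norms, as in Pisier's martingale inequality \cite{Pi}.

\begin{prop}\label{Estrong}
Under the assumptions of Theorem \ref{reg}, $\|\nabla_zH_t\|_{\cB\to\cB}\lesssim((1+|z|)/\sqrt t)^\gamma$ for $z\in E$ and $t\ge1$.
\end{prop}

\begin{proof}
Define $r$ by \eqref{choicer}, with $M$ large. By \eqref{param} and Lemma \ref{Eweak}, it suffices to prove
\begin{equation}\label{goal}
\|\nabla_zH_t\|\lesssim(r/\sqrt t)^{1+1/\beta}\qquad\text{for }z=\exp V,\ |V|\le e^r.
\end{equation}
Put $m=\lceil4C_M^2r^2\rceil$ and $J=\lfloor t/(4m)\rfloor$. If $J=0$ there is nothing to prove. Otherwise $J\simeq t/r^2$ and $2Jm\le t\le r^M$.

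\medskip\noindent\textbf{1. One block.} Let $\mu$ be a probability measure with $\|\mu*\delta_z-\mu\|\le1$. The measure $\lambda=\min(\mu,\mu*\delta_{z^{-1}})$ has mass at least $1/2$, and $\mu\ge\frac12(\lambda+\lambda*\delta_z)$. So for $v\in\cB$,
$$\|\pi(\mu)v\|\le\|\lambda\|\,\left\|\tfrac12(v+\pi(z)v)\right\|+(1-\|\lambda\|)\|v\|.$$
By convexity of $x\mapsto x^\beta$ and \eqref{UC}, it follows that $\|\pi(\mu)v\|^\beta\le\|v\|^\beta-c\|\nabla_zv\|^\beta$. By Proposition \ref{smooth}, this applies to $\mu=\mu_m^\omega$ with probability at least $1/2$.

\medskip\noindent\textbf{2. An average over times.} Let $\nu_1,\nu_2,\dots$ be independent copies of $\mu_m^\omega$. Given $f\in\cB$, put $v_j=\pi(\nu_j*\dots*\nu_1)f$. Step 1 gives $\EE\|v_{j+1}\|^\beta\le\EE\|v_j\|^\beta-c\,\EE\|\nabla_zv_j\|^\beta$, and hence
$$\sum_j\EE\|\nabla_zv_j\|^\beta\lesssim\|f\|^\beta.$$
The measure $\nu_j*\dots*\nu_1$ is distributed as $\mu^\omega_{jm}$, so $\EE v_j=H_{jm}f$. For $J\le j\le2J$, Proposition \ref{smooth} shows that $\|\nabla_zv_j\|\le\|f\|/t$ outside an event of probability $O(J^{-1/2})$. By H\"older's inequality,
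$$\|\nabla_zH_{jm}f\|\lesssim\|f\|/t+J^{-\frac12(1-\frac1\beta)}\left(\EE\|\nabla_zv_j\|^\beta\right)^{1/\beta}.$$
Averaging in $j$, we obtain
\begin{equation}\label{average}
\frac1J\sum_{j=J}^{2J}\|\nabla_zH_{jm}f\|\lesssim J^{-\frac12(1+\frac1\beta)}\|f\|.
\end{equation}

\noindent\textbf{3. A fixed time.} Let $f'=H_{t-2Jm}f$ and $f''=J(H_m-1)f'$. By Proposition \ref{holder}, $\|f''\|\lesssim\|f\|$. Telescoping from each $j$ to $2J$ gives
$$\|\nabla_zH_tf\|=\|\nabla_zH_{2Jm}f'\|\le\frac1J\sum_{j=J}^{2J}\left(\|\nabla_zH_{jm}f'\|+\|\nabla_zH_{jm}f''\|\right).$$
So \eqref{average} implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
We may assume $t\ge4$ and $\nu$ real. For unit vectors $f\in\cB$ and $f^*\in\cB^*$, let $w_s(x)=\operatorname{Re}\langle f^*,\pi(x)H_sf\rangle$. By Proposition \ref{Estrong}, Lemma \ref{transfer} applies and provides $\phi\in\cH$. Then
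$$\operatorname{Re}\langle f^*,\pi(\nu)H_tf\rangle=\int(w_t-\phi)\,d\nu\lesssim t^{-\gamma/2}\int(1+|y|)^\gamma d|\nu|.\qedhere$$
\end{proof}

\section{Littlewood--Paley decomposition}

Put $D_s=(1-H_s)^2$. There is a polynomial $\Pi$ such that $(1-x^4)^2-(1-x)^2=x\,\Pi(x)(1-x)^2$. For $f\in L^\infty$ and $j\in\Z$, let $f_j=\Pi(H_{4^j})D_{4^j}f$. Then $\|f_j\|_p\lesssim\|D_{4^j}f\|_p$, and
\begin{equation}\label{LP}
\sum_{j=-n}^{n-1}H_{4^j}f_j=(1-D_{4^{-n}})f-(1-D_{4^n})f.
\end{equation}
As $n\to\infty$, the first term on the right tends to $f$ boundedly and in $L^1_{\rm loc}$. By Proposition \ref{holder}, the image of the second term under $\nabla_y$ or $\Delta^m$ tends to $0$ uniformly.

\begin{lem}\label{norms}
For $f\in L^\infty$, $1\le p\le\infty$ and any integer $m\ge1$,
\begin{equation}\label{Dbound}
\|D_sf\|_p\lesssim\int_0^\infty\min(1,s/t)^2\,\|(t\Delta)^mH_tf\|_p\,\frac{dt}t.
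\end{equation}
If $0<\alpha<4$, then $\|f\|_{\dot B^{p,q}_\alpha}\simeq\big\|(2^{-j\alpha}\|D_{4^j}f\|_p)_{j}\big\|_{\ell^q(\Z)}$.
\end{lem}

\begin{proof}
Let $S_t=\sum_{k<m}(2t\Delta)^kH_{2t}/k!$, so that $S_a-S_b=c_m\int_a^b(t\Delta)^mH_{2t}\,dt/t$. We have $S_af\to f$ weakly-$*$ as $a\to0$. By Proposition \ref{holder}, $D_sS_bf\to0$ uniformly as $b\to\infty$, and $\|D_sH_t\|_{p\to p}\lesssim\min(1,s/t)^2$. This proves \eqref{Dbound}.

Conversely, \eqref{LP} gives $\|(t\Delta)^mH_tf\|_p\lesssim\sum_j\min(1,t4^{-j})^m\|f_j\|_p$. Schur's test, applied to these two inequalities, proves the equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
Let $\Omega(r)=\sup_{|y|\le r}\|\nabla_yf\|_p$. Subdividing a geodesic gives $\|\nabla_yf\|_p\le(1+|y|/r)\Omega(r)$, whence $\|D_{r^2}f\|_p\lesssim\Omega(r)$. Conversely, \eqref{LP} and Proposition \ref{holder} give $\Omega(r)\lesssim\sum_j\min(1,r2^{-j})^\theta\|f_j\|_p$. Take $\theta\in(\alpha,1)$ and use Schur's test.
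\end{proof}

\section{Algebra under pointwise product -- Theorem \ref{main} (i)}

Let $\nu_s=\delta_e-2\mu_s+\mu_{2s}$, so that $D_s=\pi(\nu_s)$. We study the remainder
\begin{equation}\label{defR}
\cR_s(u,v)=D_s(uv)-uD_sv-vD_su=\int\nabla_yu\,\nabla_yv\,d\nu_s(y).
\end{equation}
If $1/p=1/p_1+1/p_2\le1$ and $0<\theta<1$, Proposition \ref{holder} gives
\begin{equation}\label{easy}
\|\cR_s(H_tf,H_{t'}g)\|_p\lesssim\min(1,s/t)^{\theta/2}\min(1,s/t')^{\theta/2}\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
This will be enough for $\alpha<2$.

\subsection{An estimate at a single scale}

The difficulty above order $2$ is that one factor is merely bounded, and $L^\infty$ is not uniformly convex. The next lemma recovers the gain of Theorem \ref{reg} for such a factor, once it is multiplied by a smooth $L^p$ function. We shall twice use the identity
\begin{equation}\label{dyadic}
F=(1-H_{t_0})F+\sum_{j=0}^{J-1}H_{t_j}(1-H_{t_j})F+H_{t_J}F,\qquad t_j=2^jr^2.
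\end{equation}

\begin{lem}\label{mult}
Let $1<p<\infty$, $1<\gamma<1+\min(\frac12,\frac1p)$, $\gamma/2<\theta<1$ and $1\le r\le\rho\le R$. Suppose that $\nu$ annihilates $\cH$ and $\int(1+|y|/r)^2d|\nu|\lesssim1$. Then
$$\|H_{\rho^2}f\cdot\pi(\nu)H_{R^2}g\|_p\lesssim(r/\rho)^\gamma(\rho/R)^\theta\|f\|_p\|g\|_\infty.$$
\end{lem}

\begin{proof}
Assume that $g$ is real and $\|f\|_p=\|g\|_\infty=1$. Put
$$u=H_{\rho^2}f,\qquad v=H_{R^2}g,\qquad\eta=(\rho/R)^\theta,\qquad w=e^{iv/\eta}.$$
By Proposition \ref{holder}, $\|\nabla_yu\|_p$, $\|\nabla_yv\|_\infty/\eta$ and $\|\nabla_yw\|_\infty$ are all $O((|y|/\rho)^\theta)$. Taylor's formula gives
\begin{equation}\label{chain}
\nabla_yw=i\eta^{-1}w\,\nabla_yv+O((|y|/\rho)^{2\theta}).
\end{equation}
Integrate against $\mu_s$, where $s\le\rho^2$. Since $\|(1-H_s)v\|_\infty/\eta\lesssim s/\rho^2$, we get $\|(1-H_s)w\|_\infty\lesssim(s/\rho^2)^\theta$. The product rule
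\begin{equation}\label{product}
\nabla_y(uw)=u\nabla_yw+w\nabla_yu+\nabla_yu\nabla_yw
\end{equation}
then gives $\|(1-H_s)(uw)\|_p\lesssim(s/\rho^2)^\theta$.

Apply \eqref{dyadic} to $F=uw$, with $\rho^2/2<t_J\le\rho^2$. Since $2\theta>\gamma$, Theorem \ref{reg} yields
$$\|\pi(\nu)(uw)\|_p\lesssim\sum_{j=0}^J(r^2/t_j)^{\gamma/2}(t_j/\rho^2)^\theta\lesssim(r/\rho)^\gamma.$$
It also yields $\|\pi(\nu)u\|_p\lesssim(r/\rho)^\gamma$. As $\nu$ has total mass zero, integrating \eqref{product} against $\nu$ shows that $\|u\,\pi(\nu)w\|_p\lesssim(r/\rho)^\gamma$. Finally, \eqref{chain} and $|w|=1$ give
$$|\pi(\nu)v|\le\eta|\pi(\nu)w|+C\eta(r/\rho)^{2\theta}.$$
Multiply by $|u|$ and take the $L^p$ norm.
\end{proof}

\begin{prop}\label{bilinear}
Assume (H). Let $1<p_1<\infty$, $1/p=1/p_1+1/p_2\le1$ and $0<\sigma<\kappa_{p_1}(1-1/p_2)$. Then
$$\|\cR_s(H_tf,H_tg)\|_p\lesssim(s/t)^{\sigma/2}\|f\|_{p_1}\|g\|_{p_2}\qquad(0<s\le t).$$
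\end{prop}

\begin{proof}
Choose $\gamma,\theta$ as in Lemma \ref{mult} for the exponent $p_1$, with $(\gamma+\theta)(1-1/p_2)\ge\sigma$. Let $\|f\|_{p_1}=\|g\|_{p_2}=1$, $u=H_tf$ and $v=H_tg$. In the first two steps, $t=R^2\ge1$.

\medskip\noindent\textbf{1. Taylor expansion of $u$.} By (H) and polarization, $\X\phi\cdot\X\psi$ is constant for $\phi,\psi\in\cH$. This defines an inner product on $\{\phi\in\cH:\phi(e)=0\}$. Let $\Phi=(\phi_k)$ be an orthonormal basis. Left translations preserve $\cH$ and this product, and $\Delta(\phi_k\phi_l)=-2\delta_{kl}$. Hence, with $O(y)$ orthogonal,
\begin{equation}\label{cocycle}
\Phi(yz)=\Phi(y)+O(y)\Phi(z),\qquad\int\phi_k\phi_l\,d\mu_s=2s\,\delta_{kl}.
\end{equation}
Fix finitely supported measures $\lambda_k$ of total mass zero with $\int\phi_l\,d\lambda_k=\delta_{kl}$. Put $a=(a_k)=(\pi(\lambda_k)u)$ and $\varepsilon_y=\nabla_yu-\Phi(y)\cdot a$. The measure $\delta_y-\delta_e-\sum\phi_k(y)\lambda_k$ annihilates $\cH$, so Theorem \ref{reg} gives
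\begin{equation}\label{taylor}
\|\varepsilon_y\|_{p_1}\lesssim((1+|y|)/R)^\gamma.
\end{equation}
Multiplying $\Phi(z)\cdot a=\nabla_zu-\varepsilon_z$ by $\Phi(z)$ and integrating against $\mu_{R^2}$, we get $\|a\|_{p_1}\lesssim1/R$.

Next, the identity $\pi(y)\nabla_z=\nabla_{yz}-\nabla_y$ gives
$$\Phi(z)\cdot\big(\pi(y)a-O(y)^Ta\big)=\varepsilon_{yz}-\varepsilon_y-\pi(y)\varepsilon_z.$$
Multiply by $\Phi(z)$ and integrate against $\mu_{(1+|y|)^2}$. Since $O(y)$ is orthogonal, we obtain
\begin{equation}\label{coeff}
\big\|\nabla_y|a|\,\big\|_{p_1}\le\|\pi(y)a-O(y)^Ta\|_{p_1}\lesssim(1+|y|)^{\gamma-1}R^{-\gamma}.
\end{equation}

\noindent\textbf{2. A bilinear estimate.} Let $1\le r\le R$, and let $\Theta$ be a measure on $G\times G$ with
$$\int\Big(1+\frac{|y|+|z|}r\Big)^3d|\Theta|\lesssim1,\qquad\int\phi_k(y)\phi_l(z)\,d\Theta=0\quad\text{for all }k,l.$$
We claim that
\begin{equation}\label{theta}
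\left\|\int\nabla_yu\,\nabla_zv\,d\Theta(y,z)\right\|_p\lesssim(r/R)^\sigma.
\end{equation}
Substitute $\nabla_yu=\varepsilon_y+\Phi(y)\cdot a$. By \eqref{taylor} and Proposition \ref{holder}, the first term contributes $O((r/R)^{\gamma+\theta})$. The second contributes $\sum_kT_kg$, where
$$T_kh=r\,a_k\,\pi(\nu^k)H_{R^2}h,\qquad\nu^k=\frac1r\int\phi_k(y)(\delta_z-\delta_e)\,d\Theta(y,z).$$
Each $\nu^k$ satisfies the assumptions of Lemma \ref{mult}.

Apply \eqref{dyadic} to $F=|a|$, with $R^2/2<t_J\le R^2$, and put $\rho_j=\sqrt{t_j}$. By \eqref{coeff}, $\|(1-H_{t_j})|a|\,\|_{p_1}\lesssim\rho_j^{\gamma-1}R^{-\gamma}$. For the first term of \eqref{dyadic} use $\|\pi(\nu^k)H_{R^2}h\|_\infty\lesssim(r/R)^\theta\|h\|_\infty$, and for the others use Lemma \ref{mult}. This gives
$$\|T_k\|_{\infty\to p_1}\lesssim\sum_{j=0}^Jr\rho_j^{\gamma-1}R^{-\gamma}\Big(\frac r{\rho_j}\Big)^\gamma\Big(\frac{\rho_j}R\Big)^\theta=\Big(\frac rR\Big)^{\gamma+\theta}\sum_{j=0}^J\Big(\frac r{\rho_j}\Big)^{1-\theta}\lesssim\Big(\frac rR\Big)^{\gamma+\theta}.$$
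By H\"older's inequality, $\|T_k\|_{1\to p_0}\lesssim1$, where $1/p_0=1+1/p_1$. The Riesz--Thorin theorem remains valid for target exponents below $1$ \cite{CZ}. It gives $\|T_k\|_{p_2\to p}\lesssim(r/R)^\sigma$, which proves \eqref{theta}.

\medskip\noindent\textbf{3. Conclusion.} If $s\ge1$, take $r=\sqrt s$ and let $\Theta$ be the image of $\nu_s$ on the diagonal. By \eqref{cocycle}, $\int\phi_k\phi_l\,d\nu_s=0$, so \eqref{theta} is the required estimate.

For the remaining cases, note that $\|D_sF\|_p\le s^2\|\Delta^2F\|_p$, and that
$$\Delta^2(uv)=u\Delta^2v+v\Delta^2u+\Lambda(u,v),\qquad\Lambda(u,v)=\sum c_{II'}X_Iu\,X_{I'}v,$$
where $I,I'$ are nonempty and $|I|+|I'|=4$. Thus $\|\cR_s(u,v)\|_p\lesssim s^2(t^{-2}+\|\Lambda(u,v)\|_p)$. If $t\le2$, then \eqref{local} gives $\|\Lambda(u,v)\|_p\lesssim t^{-2}$, which suffices.

If $s<1$ and $t>2$, put $\Theta=\sum c_{II'}\,\mu_{I,1}\otimes\mu_{I',1}$. Then
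$$\Lambda(u,v)=\int\nabla_yH_{t-1}f\,\nabla_zH_{t-1}g\,d\Theta.$$
Since $H_1\phi_k=\phi_k$, we have $\int\phi_k(y)\phi_l(z)\,d\Theta=\Delta^2(\phi_k\phi_l)(e)=0$. So \eqref{theta}, with $r=1$ and $R^2=t-1$, gives $\|\Lambda(u,v)\|_p\lesssim t^{-\sigma/2}$. As $s^2\le s^{\sigma/2}$, the proof is complete.
\end{proof}

\subsection{Besov spaces}

\begin{prop}\label{remainder}
Let $1\le p\le\infty$ and $0<\alpha<\kappa_p$. There is $\vartheta\in(0,\frac12)$ such that, for all $q\in[1,\infty]$, $f\in L^\infty$ and $s\in[1,4]$,
$$\Big\|\big(2^{-n\alpha}\|\cR_{s4^n}(f,f)\|_p\big)_n\Big\|_{\ell^q}\lesssim N_{1-\vartheta}N_\vartheta,\qquad\text{where }N_\tau=\|f\|_{\dot B^{p/\tau,\,q/\tau}_{\tau\alpha}}.$$
If $1<p<\infty$, the same $\vartheta$ can be used for all pairs near $(p,\alpha)$.
\end{prop}

\begin{proof}
Choose $\sigma<\kappa_p$ and $\epsilon\in(0,1)$ with $\sigma_1:=(1-\epsilon)\sigma>\alpha$, and let $\sigma_2=\epsilon/2$. Put $p_1=p/(1-\vartheta)$ and $p_2=p/\vartheta$. Take $\vartheta$ so small that $\vartheta\alpha<\sigma_2$ and, if $\kappa_p>2$, also $\sigma<\kappa_{p_1}(1-1/p_2)$. These conditions are open in $(p,\alpha)$.

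Let $i\le j$. We claim that
\begin{equation}\label{twoscale}
\|\cR_{s4^n}(H_{4^i}f_i,H_{4^j}f_j)\|_p\lesssim\min(1,2^{n-i})^{\sigma_1}\min(1,2^{n-j})^{\sigma_2}\|f_i\|_{p_1}\|f_j\|_{p_2}.
\end{equation}
By \eqref{easy}, the inequality holds with the single factor $\min(1,2^{n-j})^{1/2}$. This suffices if $n\ge i$. If $n<i$, write $H_{4^j}=H_{4^i}H_{4^j-4^i}$. The inequality then also holds with the single factor $2^{(n-i)\sigma}$, by Proposition \ref{bilinear} if $\kappa_p>2$ and by \eqref{easy} if $\kappa_p=2$. A geometric mean of the two bounds gives \eqref{twoscale}.

By \eqref{LP} and dominated convergence in \eqref{defR}, along a subsequence,
$$|\cR_{s4^n}(f,f)|\le2\sum_{i\le j}|\cR_{s4^n}(H_{4^i}f_i,H_{4^j}f_j)|\quad\text{a.e.}$$
Therefore $2^{-n\alpha}\|\cR_{s4^n}(f,f)\|_p$ is at most a constant times
$$\Big(2^{-n(1-\vartheta)\alpha}\sum_i\min(1,2^{n-i})^{\sigma_1}\|f_i\|_{p_1}\Big)\Big(2^{-n\vartheta\alpha}\sum_j\min(1,2^{n-j})^{\sigma_2}\|f_j\|_{p_2}\Big).$$
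By Young's inequality and Lemma \ref{norms}, the first factor has norm $O(N_{1-\vartheta})$ in $\ell^{q/(1-\vartheta)}$, and the second has norm $O(N_\vartheta)$ in $\ell^{q/\vartheta}$. H\"older's inequality concludes.
\end{proof}

\begin{proof}[Proof of \eqref{AB}]
Normalize $\|f\|_\infty=\|g\|_\infty=1$ and write $4fg=(f+g)^2-(f-g)^2$. This reduces \eqref{AB}, and likewise \eqref{AS}, to the case $f=g$ with $\|f\|_\infty=1$. Then $|D_sf|\le4$, so Lemma \ref{norms} gives $N_\tau\lesssim N_1^\tau$ for $0<\tau<1$. Since $D_s(f^2)=2fD_sf+\cR_s(f,f)$, Lemma \ref{norms} and Proposition \ref{remainder} give $\|f^2\|_{\dot B^{p,q}_\alpha}\lesssim N_1$.
\end{proof}

\subsection{Sobolev spaces}

\begin{proof}[Proof of \eqref{AS}]
We use a pointwise interpolation due to Oru (see \cite{BM}). Let $f\in L^p_\alpha$ with $\|f\|_\infty=1$, and put $a=\alpha/2<2$ and $f^*=\sup_j2^{-j\alpha}|D_{4^j}f|$.

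The function $x^{-a}(1-e^{-x})^2$ is a constant times the Laplace transform of $t_+^{a-1}-2(t-1)_+^{a-1}+(t-2)_+^{a-1}$, which is integrable. Hence $f^*\lesssim\sup_t|H_t\Delta^af|$, and Stein's maximal theorem \cite{St} gives $\|f^*\|_p\lesssim\|\Delta^af\|_p$. For $0<\tau<1$, Lemma \ref{norms} gives
$$\|f\|_{\dot B^{p/\tau,p/\tau}_{\tau\alpha}}^{p/\tau}\lesssim\int\sum_j2^{-j\alpha p}\min(1,2^{j\alpha}f^*)^{p/\tau}\lesssim\|f^*\|_p^p.$$

Take $\lambda>1$ so close to $1$ that $\lambda(1-\vartheta)<1$, and that Proposition \ref{remainder} applies with the same $\vartheta$ when $(p,q,\alpha)$ is replaced by $(p/\lambda,p/\lambda,\lambda\alpha)$. For $s\in[1,4]$, put $h_s=\sup_n2^{-n\lambda\alpha}|\cR_{s4^n}(f,f)|$. The preceding bound, for $\tau=\lambda(1-\vartheta)$ and $\tau=\lambda\vartheta$, yields $\|h_s\|_{p/\lambda}\lesssim\|f^*\|_p^\lambda$. Since $|\cR_{s4^n}(f,f)|\lesssim1$,
$$\sum_n2^{-n\alpha}|\cR_{s4^n}(f,f)|\lesssim\sum_n2^{-n\alpha}\min(1,2^{n\lambda\alpha}h_s)\lesssim h_s^{1/\lambda}.$$
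Integrating over $s\in[1,4]$, we get
$$\Big\|\int_0^\infty|\cR_s(f,f)|\,\frac{ds}{s^{1+a}}\Big\|_p\lesssim\|\Delta^af\|_p.$$
By \cite{BBW}, a function $F\in L^p$ lies in $L^p_\alpha$ if and only if $\int_\epsilon^\infty D_sF\,s^{-1-a}ds$ converges in $L^p$ as $\epsilon\to0$. The limit is then $c_a\Delta^aF$, with $c_a>0$. Hence $f^2\in L^p_\alpha$ and $\|\Delta^a(f^2)-2f\Delta^af\|_p\lesssim\|\Delta^af\|_p$.
\end{proof}

\section{Failure above the critical order -- Theorem \ref{main} (ii)}

\subsection{Transference}

Suppose that \eqref{AB} or \eqref{AS} holds, and let $0<\sigma<\min(\alpha,4)$. For $f,g\in L^p\cap L^\infty$, put
$$[f,g]=\|f\|_p\|g\|_\infty+\|f\|_\infty\|g\|_p.$$
By analyticity, the Besov or Sobolev seminorm of $H_tf$ is $O(t^{-\alpha/2}\|f\|_p)$, and either seminorm dominates that of $\dot B^{p,\infty}_\alpha$. Therefore
$$\|(s\Delta)^mH_s(H_tf\cdot H_tg)\|_p\lesssim\min(1,s/t)^{\alpha/2}[f,g].$$
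By \eqref{Dbound},
\begin{equation}\label{A}
\|D_s(H_tf\cdot H_tg)\|_p\le C(s/t)^{\sigma/2}[f,g]\qquad(0<s\le t).
\end{equation}
It thus suffices to show that \eqref{A} forces $\sigma\le\kappa_p$. We first apply Calder\'on's transference argument \cite{Ca}.

\begin{lem}\label{transf}
Let $G$ act smoothly on the right on a manifold $\Omega$, preserving a smooth positive measure. If \eqref{A} holds on $G$, it holds with the same constant for bounded continuous $f,g\in L^p(\Omega)$.
\end{lem}

\begin{proof}
For fixed $s,t$, the bilinear operator is $S(f,g)=\int\pi(y)f\,\pi(z)g\,d\Theta(y,z)$ for a finite measure $\Theta$. Restricting $\Theta$ to $K\times K$, for a large compact set $K\ni e$, changes the best constants on $G$ and on $\Omega$ arbitrarily little. So assume that $\Theta$ is supported in $K\times K$, and let $C_S$ be the constant on $G$.

By amenability there are compact sets $U$ whose right Haar measure satisfies $|UK|\le(1+\epsilon)|U|$. For $\omega\in\Omega$, put $f_\omega(x)=f(\omega x)1_{UK}(x)$, and define $g_\omega$ likewise. Then $S(f_\omega,g_\omega)(x)=S(f,g)(\omega x)$ for $x\in U$. Apply the inequality on $G$ and take the $L^p$ norm in $\omega$. This gives $|U|^{1/p}\|S(f,g)\|_p\le C_S|UK|^{1/p}[f,g]$. Let $\epsilon\to0$.
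\end{proof}

\subsection{Necessity of condition (H)}

\begin{prop}\label{needH}
If \eqref{A} holds with $\sigma>2$, then (H) holds.
\end{prop}

\begin{proof}
Left translations preserve the norm $\|\X\phi\|_\infty$ on the finite-dimensional space $\cH/\R$, so they preserve an inner product. An orthonormal basis vanishing at $e$ gives a map $\Phi:G\to\R^d$ with $\Phi(yz)=\Phi(y)+O(y)\Phi(z)$ and $O(y)$ orthogonal. For large $R$, let $G$ act on the probability space $\T\times S^{d-1}$ by
$$(\zeta,\eta)y=\big(\zeta+\eta\cdot\Phi(y)/R,\ O(y)^T\eta\big).$$
Put $f=e^{i\zeta}$ and $\mathsf q(\eta)=|\X(\eta\cdot\Phi)(e)|^2$. Then $|\X f|^2=R^{-2}\mathsf q$ and $\Delta f=R^{-2}\mathsf qf$.

Let $0<\epsilon<1$, $t=\epsilon R^2$ and $u=H_tf$. We have $\|u-f\|_\infty\lesssim\epsilon$ and $\|\Delta u\|_\infty\lesssim R^{-2}$. So $\|\X(u-f)\|_2^2=\langle\Delta(u-f),u-f\rangle\lesssim\epsilon R^{-2}$, and
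$$\big\|R^2|\X u|^2-\mathsf q\big\|_1\lesssim\sqrt\epsilon.$$
Write $D_1=\Xi\Delta$, where $\Xi=(1-H_1)\int_0^1H_s\,ds$. Then
$$2\,\Xi|\X u|^2=2\operatorname{Re}\Xi(\bar u\Delta u)-D_1|u|^2.$$
By Proposition \ref{holder}, $\|\nabla_y(\bar u\Delta u)\|_\infty\lesssim|y|^{1/2}t^{-5/4}$, so the first term on the right is $O(t^{-5/4})$. By Lemma \ref{transf} with $g=\bar f$, the second is $O(t^{-\sigma/2})$ in $L^1$. Multiply by $R^2$, let $R\to\infty$, and then let $\epsilon\to0$. We find $\Xi\mathsf q=0$.

The spectral theorem in $L^2(S^{d-1})$ gives $\Delta\mathsf q=0$. Hence $\X\mathsf q=0$, and $\mathsf q$ is $G$-invariant. Since $\mathsf q(O(y)^T\eta)=|\X(\eta\cdot\Phi)(y)|^2$, this is (H).
\end{proof}

\subsection{Absorbing walls}

\begin{lem}\label{affine}
The group $G$ acts on a nonzero Euclidean space $V$ by similarities $v\mapsto L(y)v+b(y)$ of ratio $e^{\chi(y)}$, in such a way that $\chi\ne0$ and $\fe$ maps onto the Lie algebra of translations.
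\end{lem}

\begin{proof}
Let $V=\fe/\fe'$ be an irreducible quotient module. It is abelian, and $\chi\ne0$ by minimality of $\fe$. Choose $Y\in\fg$ with $d\chi(Y)\ne0$. The generalized eigenspaces of $\ad Y$ in $\fg/\fe'$ with imaginary eigenvalues add up to a subalgebra complementary to $V$. This splitting gives an affine action of the universal cover of $G$ on $V$.

A central element of the cover commutes with all translations, so it acts as a translation. It also commutes with a strict contraction, so it acts trivially. The action therefore descends to $G$.
\end{proof}

Put $a=|\X\chi|>0$. For $R\ge1$ and $\eta\in V\setminus\{0\}$, let $x(\eta)=(aR)^{-1}\log|\eta|$. Then $\tau\mapsto x(L(Z_{\tau R^2})^T\eta)$ is a Brownian motion on $\R$, with semigroup $P_\tau=e^{\tau\partial^2}$. Fix $x_0\in\R$, put $\varrho=e^{-aRx_0}$, and define
$$H^{x_0}_tF(\eta)=\EE\left[e^{i\varrho\,\eta\cdot b(Z_t)}F(L(Z_t)^T\eta)\right].$$
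Let $P^{x_0}_\tau$ be the Dirichlet heat semigroup of $(-\infty,x_0)$. For uniformly bounded functions $F_R$ and a bounded continuous $\varphi$ on $(-\infty,x_0)$, write $F_R\leadsto\varphi$ if $F_R(\eta)-\varphi(x(\eta))\to0$ as $R\to\infty$, uniformly for $x(\eta)$ in compact subsets of $(-\infty,x_0)$.

\begin{lem}\label{wall}
If $F_R\leadsto\varphi$, then $H^{x_0}_{\tau R^2}F_R\leadsto P^{x_0}_\tau\varphi$ for every $\tau>0$.
\end{lem}

\begin{proof}
For $Y\in\fe$, the derivative at $e$ along $Y$ of $y\mapsto e^{i\varrho\eta\cdot b(y)}(H_1^{x_0}F)(L(y)^T\eta)$ is $i\varrho\,(\eta\cdot db(Y))H_1^{x_0}F(\eta)$. This function of $y$ is the image under $H_1$ of a function bounded by $\|F\|_\infty$. So \eqref{local} and $db(\fe)=V$ give
\begin{equation}\label{RL}
|H_t^{x_0}F(\eta)|\lesssim\|F\|_\infty/(\varrho|\eta|)\qquad(t\ge1).
\end{equation}
Fix $\epsilon>0$, and split the expectation that defines $H^{x_0}_{\tau R^2}F_R(\eta)$ according to the Brownian path on $[0,\tau]$.

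The paths that reach $x_0+\epsilon$ before time $\tau-R^{-2}$ contribute $O(e^{-aR\epsilon})$, by the strong Markov property and \eqref{RL}.

Consider the paths that stay below $x_0-\epsilon$. Write $Z_{\tau R^2}$ as a product of $O(R^2)$ increments $s_k$ of duration at most $1$, so that $b(Z_{\tau R^2})=\sum L(Z_{k-1})b(s_k)$. Then
$$|\varrho\,\eta\cdot b(Z_{\tau R^2})|\le e^{-aR\epsilon}\sum|b(s_k)|.$$
The right side tends to $0$ in mean, by \eqref{local} and the bound $|b(y)|\lesssim e^{C|y|}$. So on this event we may replace the phase by $1$, and $F_R$ by $\varphi$, with an error $o(1)$.

The remaining paths have probability $O(\epsilon)+o(1)$. Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{prop}\label{upper}
If \eqref{A} holds, then $\sigma\le2+\min(\frac12,\frac1p)$.
\end{prop}

\begin{proof}
\textbf{1. Test functions.} Let $n\ge1$ and $0<\delta\le1/n$. For $1\le j\le n$, put $x_j=j/n$ and $\varrho_j=e^{-aRx_j}$. Let $G$ act on $\T^n\times(V\setminus\{0\})$ by
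$$(\zeta,\eta)y=\big((\zeta_j+\varrho_j\,\eta\cdot b(y))_j,\ L(y)^T\eta\big).$$
This action preserves $d\zeta\,|\eta|^{-\dim V}d\eta$, where $d\zeta$ has mass $1$. Fix a nonzero continuous $\psi\ge0$ supported in $[-2,-1]$, and set
$$g=\psi(x(\eta)),\qquad f=g\prod_{j=1}^n\big(1+in^{-1/2}\cos\zeta_j\big).$$
The Riesz product has modulus at most $\sqrt e$. So $[f,g]\lesssim R^{1/p}$, uniformly in $n$. By Lemma \ref{transf},
\begin{equation}\label{FR}
F_R:=D_{\delta^2R^2}(H_{R^2}f\cdot H_{R^2}g)\quad\text{satisfies}\quad\|F_R\|_p\lesssim\delta^\sigma R^{1/p}.
\end{equation}

\noindent\textbf{2. The limit $R\to\infty$.} The action commutes with translations of $\T^n$, and $H_t$ acts on the coefficient of $e^{i\zeta_j}$ as $H_t^{x_j}$. Also $H_{R^2}g=h(x(\eta))$, where $h=P_1\psi$. By repeated use of Lemma \ref{wall}, the coefficient of $e^{i\zeta_j}$ in $F_R$ converges on $\{x<x_j\}$ to
$$\frac i{2\sqrt n}W_j,\qquad W_j=(1-P^{x_j}_{\delta^2})^2\big(h\cdot P_1^{x_j}\psi\big).$$

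\noindent\textbf{3. The singularity at a wall.} By reflection, $P_1^{x_j}\psi(x)=h(x)-h(2x_j-x)$. In the variable $\xi=x-x_j$, the odd extension of $h\cdot P_1^{x_j}\psi$ from $\{\xi<0\}$ is therefore
$$2h(x_j)h'(x_j)\,\xi-2h'(x_j)^2\,\xi|\xi|+O(|\xi|^3).$$
Let $w=(1-P_1)^2(\xi|\xi|)$. For $-\delta<\xi<0$, uniformly in $j$ and $n$,
$$W_j=-2h'(x_j)^2\delta^2w(\xi/\delta)+O(\delta^3).$$
The function $w-\xi|\xi|$ is smooth and odd, so $w''(0^-)=-2$. Hence $|w|\ge c>0$ on some nondegenerate compact interval $I\subset(-1,0)$. Moreover $h'<0$ on $[0,1]$. So, for small $\delta$, we have $|W_j|\gtrsim\delta^2$ on $x_j+\delta I$. These $n$ intervals are disjoint.

The $L^p(\T^n)$ norm dominates each Fourier coefficient. Therefore
$$\liminf_{R\to\infty}R^{-1/p}\|F_R\|_p\gtrsim n^{-1/2}\delta^2(n\delta)^{1/p}.$$
Compare this with \eqref{FR}. Taking $n=1$ and $\delta\to0$ gives $\sigma\le2+1/p$. Taking $\delta=1/n\to0$ gives $\sigma\le5/2$.
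\end{proof}

Propositions \ref{needH} and \ref{upper} prove Theorem \ref{main} (ii).

\begin{rmq}\label{sharp}
Assume (H) and let $1<p<\infty$. Suppose that Theorem \ref{reg} held on $L^p(G)$ for some $\gamma$ with $1+1/\max(p,2)<\gamma<2$. The proofs of Lemma \ref{mult} and Proposition \ref{bilinear}, with $p_2=\infty$, would then give \eqref{A} for all $\sigma<\gamma+1$. This contradicts Proposition \ref{upper}.
\end{rmq}

\begin{thebibliography}{99}
\small
\bibitem{Al} G. K. Alexopoulos, \emph{Sub-Laplacians with drift on Lie groups of polynomial volume growth}, Mem. Amer. Math. Soc. 155 (2002), no. 739.
\bibitem{BBR} N. Badr, F. Bernicot, E. Russ, Algebra properties for Sobolev spaces -- applications to semilinear PDEs on manifolds, \emph{J. Anal. Math.} 118 (2012).
\bibitem{BBW} H. Berens, P. L. Butzer, U. Westphal, Representation of fractional powers of infinitesimal generators of semigroups, \emph{Bull. Amer. Math. Soc.} 74 (1968).
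\bibitem{BCF} F. Bernicot, T. Coulhon, D. Frey, Sobolev algebras through heat kernel estimates, \emph{J. \'Ec. polytech. Math.} 3 (2016).
\bibitem{BM} H. Brezis, P. Mironescu, Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces, \emph{J. Evol. Equ.} 1 (2001).
\bibitem{Br} T. Bruno, Homogeneous algebras via heat kernel estimates, \emph{Trans. Amer. Math. Soc.} 375 (2022).
\bibitem{BPTV} T. Bruno, M. M. Peloso, A. Tabacco, M. Vallarino, Sobolev spaces on Lie groups: embedding theorems and algebra properties, \emph{J. Funct. Anal.} 276 (2019).
\bibitem{BPV} T. Bruno, M. M. Peloso, M. Vallarino, Besov and Triebel--Lizorkin spaces on Lie groups, \emph{Math. Ann.} 377 (2020); arXiv:1903.05855.
\bibitem{Ca} A. P. Calder\'on, Ergodic theory and translation-invariant operators, \emph{Proc. Nat. Acad. Sci. USA} 59 (1968).
\bibitem{CZ} A. P. Calder\'on, A. Zygmund, A note on the interpolation of linear operations, \emph{Studia Math.} 12 (1951).
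\bibitem{Calzi} M. Calzi, Besov and Triebel--Lizorkin spaces on filtered Lie groups, II: pointwise multiplication, localization, differences, arXiv:2609.16902.
\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Co} Y. de Cornulier, Dimension of asymptotic cones of Lie groups, \emph{J. Topol.} 1 (2008).
\bibitem{CT} Y. Cornulier, R. Tessera, On the vanishing of reduced 1-cohomology for Banach representations, arXiv:1711.05566.
\bibitem{CRTN} T. Coulhon, E. Russ, V. Tardivel-Nachef, Sobolev algebras on Lie groups and Riemannian manifolds, \emph{Amer. J. Math.} 123 (2001).
\bibitem{De} P. Delorme, 1-cohomologie des repr\'esentations unitaires des groupes de Lie semi-simples et r\'esolubles, \emph{Bull. Soc. Math. France} 105 (1977).
\bibitem{Fe} J. Feneuil, Algebra properties for Besov spaces on unimodular Lie groups, arXiv:1505.06991.
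\bibitem{GS} I. Gallagher, Y. Sire, Besov algebras on Lie groups of polynomial growth, \emph{Studia Math.} 212 (2012).
\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973).
\bibitem{HS} W. Hebisch, T. Steger, Multipliers and singular integrals on exponential growth groups, \emph{Math. Z.} 245 (2003).
\bibitem{Iw} T. Iwabuchi, The Leibniz rule for the Dirichlet and the Neumann Laplacian, \emph{Tohoku Math. J.} 75 (2023).
\bibitem{Ja} S. Jaffard, Pointwise smoothness, two-microlocalization and wavelet coefficients, \emph{Publ. Mat.} 35 (1991).
\bibitem{KV} V. A. Kaimanovich, A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).
\bibitem{MOV} A. Martini, A. Ottazzi, M. Vallarino, Spectral multipliers for sub-Laplacians on solvable extensions of stratified groups, \emph{J. Anal. Math.} 136 (2018).
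\bibitem{NP} I. Nourdin, G. Poly, Convergence in total variation on Wiener chaos, \emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{Pi} G. Pisier, Martingales with values in uniformly convex spaces, \emph{Israel J. Math.} 20 (1975).
\bibitem{SC} L. Saloff-Coste, Analyse sur les groupes de Lie \`a croissance polyn\^omiale, \emph{Ark. Mat.} 28 (1990).
\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press, 1970.
\bibitem{Th} R. Thompson, The rate of escape of random walks on polycyclic and metabelian groups, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{VSCC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Univ. Press, 1992.
\end{thebibliography}

\end{document}
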